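\documentclass[leqno]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\SG}{\mathbf{SG}}
\newcommand{\LSG}{\mathbf{LSG}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}

\title[A quantitative zero-one law for spectral gap]{A quantitative zero-one law for the spectral gap\\property in semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

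\begin{abstract}
Pikhurko and Sakamoto showed that the pairs in $\mathrm{SU}(2)$ with a spectral gap form a null or a conull set. We prove this zero-one law for $n$-tuples, $n\ge2$, in every compact connected semisimple Lie group, and in a stronger form: the gap of a random tuple in a unitary representation is comparable to its median, with error bounds that do not depend on the representation. We also obtain a zero-one law for local spectral gap in non-compact groups, and a version for Hausdorff measures. The conjecture of Gamburd, Jakobson, and Sarnak, that the conull alternative holds, remains open.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a compact connected semisimple Lie group, let $n\ge2$, and let $\mu$ be the Haar probability measure on $G^n$. Write $\SG_n(G)$ for the set of $n$-tuples which act on $L^2(G)$ with a spectral gap (Definition \ref{def:sg}). Gamburd, Jakobson, and Sarnak \cite{GJS} conjectured that this set is conull for $G=\mathrm{SU}(2)$, and the same question can be asked for any $G$.

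The first tuples with a spectral gap were found by Margulis \cite{Mar}, Sullivan \cite{Sul}, and Drinfeld \cite{Dri} in their solution of the Banach--Ruziewicz problem. It is now known that a tuple with algebraic entries has a spectral gap as soon as it generates a dense subgroup. This is due to Bourgain and Gamburd \cite{BG} for $\mathrm{SU}(2)$ and to Benoist and de Saxc\'e \cite{BdS} for all compact simple groups. Boutonnet, Ioana, and Salehi Golsefidy \cite{BISG} proved a local analogue in non-compact simple groups. These theorems say nothing about a random tuple.

For $n\ge3$, the set $\SG_n(G)$ is either null or conull. Fisher \cite{Fis} deduced this for $\mathrm{SU}(2)$ from an ergodicity theorem of Goldman \cite{Gol}, and Gelander \cite[Remark 1.9]{Gel} obtained it for all $G$ by proving that $\mathrm{Aut}(F_n)$ is ergodic on $G^n$. For $n=2$ ergodicity fails, since $\mathrm{Aut}(F_2)$ preserves the conjugacy class of the commutator up to inversion. Pikhurko and Sakamoto \cite{PS} recently settled the case of pairs in $\mathrm{SU}(2)$ by bringing in the non-invertible map $(a,b)\mapsto(a^2,b)$. Their proof rests on trace identities and on the ergodic decomposition of the $\mathrm{Aut}(F_2)$-action for that particular group.

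Our first result removes the restriction on the group.

\begin{theorem}\label{thm:zeroone}
For every compact connected semisimple Lie group $G$ and every $n\ge2$, the set $\SG_n(G)$ is either null or conull.
\end{theorem}

If a compact connected Lie group is not semisimple, then it has a circle quotient and no tuple has a spectral gap. So the law holds for all compact connected Lie groups.

Theorem \ref{thm:zeroone} is the qualitative part of a concentration phenomenon. For a continuous unitary representation $\pi\ne0$ of $G$ and $x=(x_1,\dots,x_n)\in G^n$, put
\[
\kappa_\pi(x)=\inf_{\|v\|=1}\ \max_{1\le i\le n}\|\pi(x_i)v-v\|,
\]
and let $m_\pi$ be the smallest median of $\kappa_\pi$ with respect to $\mu$. Let $D_n\subset G^n$ be the set of tuples generating a dense subgroup. It is open and conull.

\begin{theorem}\label{thm:main}
Let $G$ be a compact connected semisimple Lie group, let $n\ge2$, and let $\Omega\subset D_n$ be compact. There are $C,\alpha>0$ such that, for every $\pi$ and every $K\ge1$,
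\[
\mu\bigl\{x\in\Omega:\ \kappa_\pi(x)<m_\pi/K\ \text{ or }\ \kappa_\pi(x)>Km_\pi\bigr\}\le CK^{-\alpha}.
\]
In particular, for every $\varepsilon>0$ there is $K=K(G,n,\varepsilon)$ such that, for every $\pi$,
\[
\mu\{x\in G^n:\ m_\pi/K\le\kappa_\pi(x)\le Km_\pi\}\ge1-\varepsilon .
\]
\end{theorem}

Thus $\kappa_\pi$ vanishes almost everywhere if $m_\pi=0$, and is positive almost everywhere otherwise. Taking $\pi=L^2_0(G)$ gives Theorem \ref{thm:zeroone}. To our knowledge, Theorem \ref{thm:main} is new already for pairs in $\mathrm{SU}(2)$. When $\mathrm{Aut}(F_n)$ has property (T), as it does for $n\ge5$ \cite{KNO,KKN}, it can also be deduced from Gelander's ergodicity theorem. That route is not available for $n=2,3$.

The uniformity in $\pi$ shows that if the gap closes, then it does so at a deterministic rate. Fix a bi-invariant metric on $G$. For large integers $r$, let $\kappa_r$ and $m_r$ correspond to the left translation action on the span of the Laplace eigenfunctions with eigenvalues in $(0,r]$.

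\begin{corollary}\label{cor:rate}
Exactly one of the following holds.
\begin{enumerate}
\item The sequence $m_r$ is bounded away from $0$, and $\SG_n(G)$ is conull.
\item The sequence $m_r$ tends to $0$, and for almost every $x\in G^n$ we have
\[
\log\kappa_r(x)=\log m_r+O_x\bigl(\log\log(1/m_r)\bigr)\qquad(r\to\infty).
\]
\end{enumerate}
\end{corollary}

Our method does not use compactness. Let $\LSG_n(G)$ be the set of tuples with local spectral gap in the sense of \cite{BISG} (Definition \ref{def:sg}).

\begin{theorem}\label{thm:local}
Let $G$ be a connected semisimple linear Lie group and let $n\ge2$. Among the $n$-tuples generating a dense subgroup of $G$, either almost all or almost none belong to $\LSG_n(G)$.
\end{theorem}

In Section \ref{sec:hausdorff} we show that these sets, and their complements, also obey a zero-infinity law for Hausdorff measures. We stress that we do not decide which alternative holds in any of these statements. In particular, we do not prove the conjecture of Gamburd, Jakobson, and Sarnak.

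From \cite{PS} we take the idea of using all word maps rather than only automorphisms. The new point is that limits of word maps realize every value and derivative, at any point of $D_n$, that is not excluded by an evident algebraic constraint (Proposition \ref{prop:jets}). The proof uses a commutator recursion in the spirit of the Solovay--Kitaev theorem \cite{DN}. We then show that word maps expand measure (Lemma \ref{lem:expansion}). Here two known principles are adapted. The closure of a non-discrete pseudogroup can force ergodicity, as in Loray and Rebelo \cite{LR}. The absence of invariant measures on a projective space can force a spectral gap, as in Burger \cite{Bur}; see DeWitt and Dolgopyat \cite{DD} for a related result on volume-preserving diffeomorphisms. No ergodicity theorem for $\mathrm{Aut}(F_n)$ is needed.

\section{Preliminaries}
From now on, $G$ is a nontrivial connected semisimple Lie group which is a closed subgroup of some $\mathrm{SL}_p(\R)$. This covers the compact case and the groups in Theorem \ref{thm:local}. We fix $n\ge2$, a Haar measure $\mu$ on $G^n$ (a probability if $G$ is compact), and a Riemannian metric on $G^n$. We write $\g$ for the Lie algebra of $G$ and $d=\dim G^n$.

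The set $D_n$ of tuples generating a dense subgroup is nonempty and open; see \cite{Kur} and \cite[Theorem 2.1]{BrG}. If $G$ is compact, then $D_n$ is conull \cite{Fie,Gel}.

\begin{definition}\label{def:sg}
Let $\lambda$ be the left regular representation of $G$.
\begin{enumerate}
\item If $G$ is compact, a tuple $x\in G^n$ \textit{has spectral gap} if $\kappa_\pi(x)>0$, where $\pi$ is the restriction of $\lambda$ to the space $L^2_0(G)$ of functions of mean zero.
\item Fix a compact identity neighborhood $B\subset G$. A tuple $x\in G^n$ \textit{has local spectral gap} if there are a finite set $F\subset\langle x_1,\dots,x_n\rangle$ and $C>0$ such that
\[
\|f\|_{L^2(B)}\le C\sum_{g\in F}\|\lambda(g)f-f\|_{L^2(B)}\quad\text{for all $f\in L^2(G)$ with $\textstyle\int_Bf=0$.}
\]
\end{enumerate}
\end{definition}

The function $\kappa_\pi$ is an infimum of continuous functions, hence Borel. The inequality in (2), for a fixed $C$ and a fixed finite list of words in $x$, is a closed condition on $x$. So $\SG_n(G)$ and $\LSG_n(G)$ are Borel sets.

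We regard an element of the free group $F_n$ as a map $G^n\to G$. A \textit{word map} is a map $\Phi=(w_1,\dots,w_n)\colon G^n\to G^n$ with $w_i\in F_n$, and $|\Phi|$ denotes the largest length of the $w_i$. A set $S\subset G^n$ is \textit{stable} if $\Phi(S)\subset S$ for all word maps $\Phi$. The following observation, made in \cite{PS} for pairs in $\mathrm{SU}(2)$, is all that we use about spectral gaps.

\begin{lemma}\label{lem:stable}
We have $\kappa_\pi(\Phi(x))\le|\Phi|\,\kappa_\pi(x)$ for all $\pi$, $\Phi$, and $x$. The complements of $\SG_n(G)$ and $\LSG_n(G)$ are stable.
\end{lemma}

\begin{proof}
The function $g\mapsto\|\pi(g)v-v\|$ is subadditive and invariant under inversion. This gives the inequality and the claim about $\SG_n(G)$. The claim about $\LSG_n(G)$ holds because the group generated by $\Phi(x)$ is contained in the group generated by $x$.
\end{proof}

We use the standard facts on differentiation of Radon measures \cite[Chapter 2]{Mat}. In particular, if $\nu(B(x,r))\le(\theta+o(1))\mu(B(x,r))$ as $r\to0$ at every point $x$ of an open set, then $\nu\le\theta\mu$ on that set.

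We also need microlocal defect measures. Let $O\subset\R^d$ be open and equipped with a smooth positive density. Let $S^*O$ be the bundle of rays of nonzero covectors.

\begin{theorem}[G\'erard \cite{Ger}, Tartar \cite{Tar}]\label{thm:defect}
Let $(u_j)$ be a bounded sequence in $L^2(O)$ converging weakly to $0$. After passing to a subsequence, there is a positive Radon measure $\omega$ on $S^*O$ such that
\[
\lim_{j\to\infty}\langle Pu_j,u_j\rangle=\int_{S^*O}\sigma_P\,d\omega
\]
for every classical pseudodifferential operator $P$ of order $0$ with compactly supported kernel. Here $\sigma_P$ is the principal symbol of $P$.
\end{theorem}

Such operators are bounded on $L^2$, and every function in $C_c^\infty(S^*O)$ is the principal symbol of one of them. If $\varphi$ is a smooth diffeomorphism, then $u\mapsto(P(u\circ\varphi^{-1}))\circ\varphi$ is again such an operator. Its principal symbol is $\sigma_P\circ\widehat\varphi$, where
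\[
\widehat\varphi(z,\xi)=\bigl(\varphi(z),\,\xi\circ D\varphi(z)^{-1}\bigr).
\]
See \cite[Section 18.1]{Hor}.

\section{Limits of word maps}
We identify the tangent spaces of $G$ and $G^n$ with $\g$ and $\g^n$ by right translation. The derivative of the conjugation action at $x\in G^n$ is then
\[
\partial_x\colon\g\to\g^n,\qquad \partial_xZ=\bigl(Z-\Ad(x_i)Z\bigr)_{1\le i\le n}.
\]
Let $\A\subset\End(\g)$ be the real linear span of $\Ad(G)$. The simple ideals $\g_s$ of $\g$ are pairwise non-isomorphic nontrivial irreducible $G$-modules. The commutant $k_s$ of $G$ on $\g_s$ is $\R$ or $\C$, and $\dim_{k_s}\g_s\ge3$. By the Jacobson density theorem,
\begin{equation}\label{eq:algebra}
\A=\bigoplus_s\End_{k_s}(\g_s),\qquad M_n(\A)=\bigoplus_s\End_{k_s}(\g_s^n).
\end{equation}
The derivative $J$ of a word map $\Phi$ at $x$ lies in $M_n(\A)$ and satisfies $J\partial_x=\partial_{\Phi(x)}$. This section shows that, up to taking limits, there is no other constraint.

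\begin{proposition}\label{prop:jets}
Let $x\in D_n$, $y\in G^n$, and $J\in M_n(\A)$ with $J\partial_x=\partial_y$. There is a sequence of word maps converging in the $C^1$ topology, on a neighborhood of $x$, to a map $\Psi$ with $\Psi(x)=y$ and $D\Psi(x)=J$.
\end{proposition}

Fix $x\in D_n$ and a chart around it, and let $U_r$ be the closed coordinate ball of radius $r$ centered at $x$. Write $|\cdot|$ for operator norms. The space $\mathcal B_r=C^1(U_r,M_p(\R))$ is a unital Banach algebra for the norm
\[
\|f\|=\sup|f|+r\sup|Df|.
\]
For a fixed word $w$, we have $\|w-1\|\to|w(x)-1|$ as $r\to0$. Let $\mathcal W_r$ be the closure of the set of words in $\mathcal B_r$. It is a group of $G$-valued maps. We first prescribe values.

\begin{lemma}\label{lem:values}
For some $r>0$, the evaluation map $\mathcal W_r\to G$, $\psi\mapsto\psi(x)$, is surjective. Moreover, it has a section $R$ over a neighborhood of $1$ such that $\|R(g)-1\|\to0$ as $g\to1$.
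\end{lemma}

\begin{proof}
Put $q=\dim\g$ and $\varepsilon=1/(100q)$. In a unital Banach algebra, consider
\[
F(u;v)=[u_1,v_1]\cdots[u_q,v_q],\qquad \|u_i-1\|\le\varepsilon,\quad\|v_i-1\|\le\tfrac12 .
\]
We have
\[
[u_i,v_i]=u_iv_iu_i^{-1}v_i^{-1}=1+\bigl((u_i-1)(v_i-1)-(v_i-1)(u_i-1)\bigr)u_i^{-1}v_i^{-1}.
\]
So each commutator is within $4\varepsilon$ of $1$ and is $16\varepsilon$-Lipschitz in $v_i$. Therefore
\begin{equation}\label{eq:contraction}
F(u;1)=1,\qquad \|F(u;v)-F(u;v')\|\le\tfrac14\max_i\|v_i-v_i'\|.
\end{equation}

Since $x\in D_n$ and $[\g,\g]=\g$, there are words $h_1,\dots,h_q$ whose values $\gamma_i=h_i(x)$ satisfy $|\gamma_i-1|<\varepsilon$ and $\sum_i(\Ad\gamma_i-1)\g=\g$. The second condition says that $F(\gamma;\cdot)\colon G^q\to G$ is a submersion at the identity. Let $\Sigma=\{g\in G:|g-1|\le1/10\}$. There are an open identity neighborhood $\Sigma_0\subset\Sigma$ and continuous maps $z_1,\dots,z_q\colon\Sigma_0\to\Sigma$ such that
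\[
z_i(1)=1,\qquad F\bigl(\gamma;z_1(g),\dots,z_q(g)\bigr)=g\quad(g\in\Sigma_0).
\]
By density and compactness, we can assign to each $g\in\Sigma$ a word $w_g$, taken from a finite set, such that $|w_g(x)-1|<1/5$ and $g^\flat:=w_g(x)^{-1}g\in\Sigma_0$. We take $w_g=1$ for $g\in\Sigma_0$. Now choose $r$ so small that $\|h_i-1\|\le\varepsilon$ and $\|w_g-1\|\le1/5$ for all $i$ and $g$.

Let $X$ be the complete metric space of all maps $R\colon\Sigma\to\{f\in\mathcal B_r:\|f-1\|\le1/2\}$, with the supremum distance. Define
\[
(TR)(g)=w_g\,F\bigl(h;R(z_1(g^\flat)),\dots,R(z_q(g^\flat))\bigr).
\]
By \eqref{eq:contraction}, $\|(TR)(g)-1\|\le\frac65\cdot\frac98-1<\frac12$, and $T\colon X\to X$ is $\frac3{10}$-Lipschitz. Its fixed point $R$ is the limit of the iterates $T^k(1)$. These take values in the set of words, so $R$ takes values in $\mathcal W_r$.

The same recursion in the algebra $M_p(\R)$, with $w_g(x)$ and $\gamma$ in place of $w_g$ and $h$, is also a contraction. Both $g\mapsto R(g)(x)$ and $g\mapsto g$ are fixed points of it. Hence $R(g)(x)=g$ on $\Sigma$. Since $\Sigma$ generates $G$, the evaluation map is surjective.

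Finally, for $g\in\Sigma_0$ we have $\|R(g)-1\|\le\frac14\max_i\|R(z_i(g))-1\|$. So $\ell=\limsup_{g\to1}\|R(g)-1\|$ satisfies $\ell\le\ell/4$, and $\ell=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jets}]
Let $\mathcal W=\mathcal W_r$ be as in Lemma \ref{lem:values}. For $\psi\in\mathcal W$, let $d\psi\colon\g^n\to\g$ be its derivative at $x$. Then
\[
d(\psi\psi')=d\psi+\Ad(\psi(x))\,d\psi'.
\]
Let $E=\A^n\subset\mathrm{Hom}(\g^n,\g)$ be the left $\A$-module generated by the coordinate projections $e_1,\dots,e_n$. Under left multiplication, $E$ and $\A$ are direct sums of copies of the $G$-modules $\g_s$. So they have no nonzero subquotient on which $G$ acts trivially. For all $\psi\in\mathcal W$,
\begin{equation}\label{eq:constraint}
d\psi\in E,\qquad d\psi\circ\partial_x=1-\Ad(\psi(x)).
\end{equation}
Indeed, this holds for the generators of $F_n$ and passes to products, inverses, and limits. Put
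\[
V=\{d\psi:\psi\in\mathcal W,\ \psi(x)=1\},\qquad E_0=\{a\in E:a\circ\partial_x=0\}.
\]
We have $V\subset E_0$, and we claim that $V=E_0$.

The set $V$ is an additive subgroup of $E$. It is $G$-invariant, because $d(\psi'\psi\psi'^{-1})=\Ad(\psi'(x))\,d\psi$ when $\psi(x)=1$, and evaluation is surjective. Its linear span $V'$ has no trivial quotient, so $V'$ is spanned by $\g\cdot V$. Hence there are $a_1,\dots,a_k\in V$ for which the map $G^k\to V'$, $(g_j)\mapsto\sum_j\Ad(g_j)a_j$, is a submersion at the identity. Its image lies in $V$. Thus $V$ is a subgroup of $V'$ with an interior point, and $V=V'$ is an $\A$-submodule of $E$.

Define $\beta\colon G\to E/V$ by $\beta(g)=d\psi+V$, where $\psi\in\mathcal W$ is any element with $\psi(x)=g$. This is well defined, and $\beta(gg')=\beta(g)+g\beta(g')$. By Lemma \ref{lem:values}, $\beta$ is continuous at $1$. So $g\colon e\mapsto ge+\beta(g)$ is a continuous affine action of $G$ on $E/V$. By Weyl's theorem on complete reducibility it has a fixed point $v$, that is, $\beta(g)=v-gv$. In particular $e_i+V=\beta(x_i)\in\A v$ for every $i$. Therefore $E/V=\A v$ and
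\[
\dim E/V\le\dim\A.
\]
On the other hand, the module map $E\to\A$, $a\mapsto a\circ\partial_x$, has kernel $E_0$. By \eqref{eq:constraint}, its image contains $1-\Ad g$ for every $g\in G$. So $G$ acts trivially on its cokernel, and the map is onto. Thus $\dim E/E_0=\dim\A$, which proves the claim.

Now choose $\psi_i\in\mathcal W$ with $\psi_i(x)=y_i$, and let $J_i\in E$ be the $i$th row of $J$. By \eqref{eq:constraint} and the hypothesis, $J_i-d\psi_i\in E_0$. So there is $\eta_i\in\mathcal W$ with $\eta_i(x)=1$ and $d\eta_i=J_i-d\psi_i$. The map $\Psi=(\eta_1\psi_1,\dots,\eta_n\psi_n)$ is as required.
\end{proof}

A \textit{forward branch} is a diffeomorphism between open subsets of $D_n$ which is the restriction of a word map. A \textit{backward branch} is the inverse of a forward branch. A \textit{limit branch} of one of these two types is a $C^1$ diffeomorphism between open subsets of $D_n$ which is a $C^1$ limit of branches of that type defined on its domain. For $x\in D_n$, put
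\[
\mathcal J_x=\{J\in \mathrm{GL}_n(\A):J\partial_x=\partial_x\}.
\]

\begin{lemma}\label{lem:branches}
Let $x,y\in D_n$, and fix one of the two types.
\begin{enumerate}
\item There is a limit branch $\psi$ of this type with $\psi(x)=y$.
\item For each $J\in\mathcal J_x$, there is a limit branch $\psi$ of this type with $\psi(x)=x$ and $D\psi(x)=J$.
\item The group $\mathcal J_x$ preserves no Borel probability measure on the projective space of $(\g^n)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector in $\ker\partial_x$ is fixed by a dense subgroup of $G$, hence is zero. So $\partial_x$ and $\partial_y$ both restrict to injective $k_s$-linear maps $\g_s\to\g_s^n$. By \eqref{eq:algebra}, there is $J\in\mathrm{GL}_n(\A)$ with $J\partial_x=\partial_y$. For any such $J$, apply Proposition \ref{prop:jets} to $(x,y,J)$ in the forward case and to $(y,x,J^{-1})$ in the backward case. By the inverse function theorem, all but finitely many of the approximating word maps are diffeomorphisms on a fixed small ball, and their inverses converge in $C^1$ on a fixed small ball. This gives (1) and (2).

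For (3), suppose that $[\xi]$ lies in the support of an invariant probability measure. Choose $s$ and $v\in\g_s^n$ with $\xi(v)\ne0$. The subspace $\partial_x\g_s$ has $k_s$-codimension at least $3$ in $\g_s^n$. So there is a nonzero $k_s$-linear form $l$ on $\g_s^n$ vanishing on $\partial_x\g_s$ and on $v$. Extend $l$ by zero on the other summands, and put $\Theta u=l(u)v$. Then
\[
\Theta\in M_n(\A),\qquad\Theta\partial_x=0,\qquad\Theta^2=0,\qquad\xi\circ\Theta\ne0 .
\]
In particular $1+\Theta\in\mathcal J_x$. Consider the open set $\{[\zeta]:\zeta\circ\Theta\ne0\}$. For $[\zeta]$ in this set, the points $[\zeta\circ(1+\Theta)^k]=[\zeta+k\,\zeta\circ\Theta]$ converge to $[\zeta\circ\Theta]$, which lies outside it. So this set contains no recurrent point, and it has measure zero by Poincar\'e recurrence. But it contains $[\xi]$, a contradiction.
\end{proof}

\section{Proof of the zero-one laws}
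Call a compact set $\Omega\subset D_n$ \textit{regular} if $\mu(\Omega)>0$ and $\mu(\partial\Omega)=0$. Every compact subset of $D_n$ lies in a regular one, for example in a finite union of closed coordinate balls. The results stated in the introduction are consequences of the following isoperimetric inequality, which we prove at the end of the section.

\begin{lemma}\label{lem:expansion}
For every regular $\Omega\subset D_n$, there are a finite set $\mathcal F$ of word maps and $c\in(0,1)$ such that every Borel set $A\subset\Omega$ satisfies
\[
\mu\Bigl((\Omega\setminus A)\cap\bigcup_{\Phi\in\mathcal F}\Phi(A)\Bigr)\ge c\,\min\{\mu(A),\mu(\Omega\setminus A)\}.
\]
\end{lemma}

The sets $\Phi(A)$ are analytic, hence measurable.

\begin{proof}[Proof of Theorems \ref{thm:zeroone} and \ref{thm:local}]
Let $S$ be any stable Borel set. If both $D_n\cap S$ and $D_n\setminus S$ had positive measure, some regular $\Omega$ would meet both in positive measure. For $A=S\cap\Omega$, the left-hand side in Lemma \ref{lem:expansion} would be zero and the right-hand side positive. So one of the two sets is null. Now apply Lemma \ref{lem:stable}.
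\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Enlarging $\Omega$, we may assume that it is regular and that $\mu(\Omega)\ge3/4$. Take $\mathcal F$ and $c$ from Lemma \ref{lem:expansion}, and let $L\ge2$ be an upper bound for $|\Phi|$, $\Phi\in\mathcal F$. These data do not depend on $\pi$. For $t\ge0$, put
\[
A_t=\{x\in\Omega:\kappa_\pi(x)\le t\},\qquad a(t)=\mu(A_t),\qquad b(t)=\mu(\Omega\setminus A_t).
\]
By Lemma \ref{lem:stable}, $\Omega\cap\Phi(A_t)\subset A_{Lt}$ for $\Phi\in\mathcal F$. Hence
\[
a(Lt)-a(t)=b(t)-b(Lt)\ge c\min\{a(t),b(t)\}.
\]
Each of the sets $\{\kappa_\pi\le m_\pi\}$ and $\{\kappa_\pi\ge m_\pi\}$ meets $\Omega$ in measure at least $1/4$. So $b(t)\ge1/4\ge a(t)/4$ for $t<m_\pi$, and $a(t)\ge1/4\ge b(t)/4$ for $t\ge m_\pi$. It follows that
\[
a(t)\le(1+c/4)^{-1}a(Lt)\quad(t<m_\pi),\qquad b(Lt)\le(1+c/4)^{-1}b(t)\quad(t\ge m_\pi).
\]
Iterating, we see that for every integer $k\ge0$ each of the sets $\{\kappa_\pi<L^{-k}m_\pi\}$ and $\{\kappa_\pi>L^km_\pi\}$ meets $\Omega$ in measure at most $(1+c/4)^{-k}$. This includes the case $m_\pi=0$, where the first set is empty. We obtain the first assertion with $\alpha=\log(1+c/4)/\log L$. The second follows by choosing $\Omega$ with $\mu(\Omega)\ge1-\varepsilon/2$.
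\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
The representations defining $\kappa_r$ are finite-dimensional and have no nonzero invariant vectors. So $\kappa_r>0$ on $D_n$, and $m_r>0$. They increase with $r$ and have dense union in $L^2_0(G)$. So $m_r$ is non-increasing, and $\kappa_r$ decreases pointwise to $\kappa_{L^2_0(G)}$.

Suppose that $m=\inf_rm_r>0$. The decreasing sets $\{\kappa_r\ge m\}$ all have measure at least $1/2$, and their intersection lies in $\SG_n(G)$. By Theorem \ref{thm:zeroone}, $\SG_n(G)$ is conull.

Suppose instead that $m_r\to0$. Fix a compact set $\Omega\subset D_n$, and take $\alpha$ from Theorem \ref{thm:main}. The sets $I_j=\{r:2^{-j-1}<m_r\le2^{-j}\}$ are finite intervals of integers. Apply the theorem with $K=j^{2/\alpha}$ at the two endpoints of each nonempty $I_j$, $j\ge1$. By monotonicity, outside a subset of $\Omega$ of measure $O(j^{-2})$,
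\[
\tfrac12\,j^{-2/\alpha}\le\kappa_r(x)/m_r\le2j^{2/\alpha}\qquad\text{for all }r\in I_j .
\]
The Borel--Cantelli lemma gives the estimate in (2) almost everywhere on $\Omega$. Finally, let $\Omega$ exhaust $D_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expansion}]
Suppose that the lemma fails, and enumerate the word maps as $\Phi_1,\Phi_2,\dots$. There are Borel sets $A_j\subset\Omega$ such that
\begin{equation}\label{eq:bad}
\mu\bigl(\Phi_i(A_j)\cap(\Omega\setminus A_j)\bigr)<v_j/j\quad(i\le j),\qquad v_j=\min\{\mu(A_j),\mu(\Omega\setminus A_j)\}>0 .
\end{equation}
After passing to a subsequence, one of two cases holds for all $j$.
\begin{itemize}
\item We have $v_j=\mu(A_j)$. We then put $E_j=A_j$ and use forward branches.
\item We have $v_j=\mu(\Omega\setminus A_j)$. We then put $E_j=\Omega\setminus A_j$ and use backward branches.
\end{itemize}
Below, all branches and limit branches are of the chosen type. If $\varphi$ is a branch and $Q$ is a compact subset of its domain with $\varphi(Q)\subset\Omega$, then
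\begin{equation}\label{eq:onesided}
\mu\bigl((Q\cap E_j)\setminus\varphi^{-1}(E_j)\bigr)=o(v_j).
\end{equation}
Indeed, in the first case $\varphi$ maps the set in question into one of the sets in \eqref{eq:bad}, and its Jacobian is bounded below on $Q$. In the second case the set is itself contained in one of the sets in \eqref{eq:bad}.

We may assume that $v_j\to v$ and that the probability measures $\nu_j=v_j^{-1}\mu|_{E_j}$ converge weakly to a probability measure $\nu$ on $\Omega$. Jacobians are taken with respect to $\mu$.

\smallskip
\textit{Step 1: the sets $E_j$ equidistribute.} Let $\varphi$ be a branch with image in the interior $\Omega^\circ$. Let $\chi\ge0$ be continuous with compact support in this image. A change of variables and \eqref{eq:onesided} give
\[
\int\chi\,d\nu_j=\frac1{v_j}\int_{\varphi^{-1}(E_j)}(\chi\circ\varphi)\Jac\varphi\,d\mu\ge\int(\chi\circ\varphi)\Jac\varphi\,d\nu_j-o(1).
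\]
So $\int\chi\,d\nu\ge\int(\chi\circ\varphi)\Jac\varphi\,d\nu$. This inequality passes to $C^1$ limits of $\varphi$. Hence every limit branch $\psi$ with image in $\Omega^\circ$ satisfies
\begin{equation}\label{eq:super}
\nu(\psi(Z))\ge\int_Z\Jac\psi\,d\nu
\end{equation}
for all Borel subsets $Z$ of its domain.

Let $\theta(\cdot)$ be the density of the absolutely continuous part of $\nu$. Almost every $y\in\Omega^\circ$ satisfies $|\nu-\theta(y)\mu|(B(y,r))=o(r^d)$ as $r\to0$. Fix such a $y$, and let $x\in D_n$ be arbitrary. By Lemma \ref{lem:branches}(1), there is a limit branch with $\psi(x)=y$, and we may shrink it so that its image lies in $\Omega^\circ$. For $Z=B(x,r)$, \eqref{eq:super} gives
\[
(\Jac\psi(x)+o(1))\,\nu(Z)\le\theta(y)\mu(\psi(Z))+o(r^d)=(\theta(y)\Jac\psi(x)+o(1))\,\mu(Z).
\]
Since this holds at every $x$, we get $\nu\le\theta(y)\mu$. As this is true for almost every $y\in\Omega^\circ$, and $\mu(\partial\Omega)=0$, we conclude that
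\[
\nu=\theta\mu|_\Omega\qquad\text{with the constant }\theta=1/\mu(\Omega).
\]

\smallskip
\textit{Step 2: almost invariant functions.} Define
\[
u_j=v_j^{-1/2}(\mathbf 1_{E_j}-\theta v_j)\in L^2(\Omega^\circ).
\]
This sequence is bounded. By Step 1, it converges weakly to $0$, and
\begin{equation}\label{eq:mass}
u_j^2\mu=(1-2\theta v_j)\nu_j+\theta^2v_j\mu\ \longrightarrow\ \theta'\mu,\qquad\theta'=\theta(1-\theta v).
\end{equation}
Here $\theta'>0$, because $v\le\mu(\Omega)/2$.

Let $\varphi$ be a branch with domain and image in $\Omega^\circ$, and let $\chi\ge0$ be continuous with compact support in its domain. By Step 1 and a change of variables,
\[
\frac1{v_j}\int\chi\cdot(\mathbf 1_{E_j}\circ\varphi-\mathbf 1_{E_j})\,d\mu\longrightarrow\theta\int\chi\,d\mu-\theta\int\chi\,d\mu=0 .
\]
By \eqref{eq:onesided}, the negative part of the integrand contributes $o(1)$. So the positive part does too, and
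\begin{equation}\label{eq:twosided}
\int\chi\,|u_j\circ\varphi-u_j|^2\,d\mu=\frac1{v_j}\int\chi\,|\mathbf 1_{E_j}\circ\varphi-\mathbf 1_{E_j}|\,d\mu\longrightarrow0 .
\end{equation}

\smallskip
\textit{Step 3: an invariant measure on directions.} Fix a coordinate ball $O\subset\Omega^\circ$, and identify $S^*O$ with $O\times S^{d-1}$. Let $\omega$ be the measure given by Theorem \ref{thm:defect} for $(u_j)$ on $O$. Testing against multiplication operators and using \eqref{eq:mass}, we see that $\omega$ projects to $\theta'\mu$. So
\[
\omega=\theta'\int_O\omega_z\,d\mu(z)
\]
for a measurable family of probability measures $\omega_z$ on $S^{d-1}$.

Let $\varphi\colon O_1\to O_2$ be a branch with $O_1,O_2\subset O$. Let $P$ be as in Theorem \ref{thm:defect}, with kernel supported in $O_2\times O_2$, and put $P^\varphi u=(P(u\circ\varphi^{-1}))\circ\varphi$. By a change of variables and \eqref{eq:twosided},
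\[
\langle Pu_j,u_j\rangle=\bigl\langle\Jac\varphi\cdot P^\varphi(u_j\circ\varphi),\,u_j\circ\varphi\bigr\rangle=\langle\Jac\varphi\cdot P^\varphi u_j,\,u_j\rangle+o(1).
\]
Letting $j\to\infty$, we obtain
\begin{equation}\label{eq:invariance}
\int\sigma\,d\omega=\int(\sigma\circ\widehat\varphi)\,\Jac\varphi\,d\omega
\end{equation}
for $\sigma=\sigma_P$. By uniform approximation, this holds for all $\sigma\in C_c(S^*O_2)$. Only $\varphi$ and $D\varphi$ appear in \eqref{eq:invariance}, so it also holds for limit branches with domain and image in $O$.

Since $C(S^{d-1})$ is separable, there is $x\in O$ which is a Lebesgue point of $z\mapsto\int\tau\,d\omega_z$ for all $\tau\in C(S^{d-1})$ simultaneously. Let $J\in\mathcal J_x$, and let $\psi$ be a limit branch with $\psi(x)=x$ and $D\psi(x)=J$, as in Lemma \ref{lem:branches}(2). Fix a nonzero $\chi\in C_c(\R^d)$ with $\chi\ge0$, and put $\chi_r(z)=\chi((z-x)/r)$. For small $r$, applying \eqref{eq:invariance} to $\psi$ and $\sigma(z,\xi)=\chi_r(z)\tau(\xi)$ gives
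\[
\int\chi_r(z)\int\tau(\xi)\,d\omega_z(\xi)\,d\mu(z)
=\int\chi_r(\psi(z))\Jac\psi(z)\int\tau\bigl(\xi\circ D\psi(z)^{-1}\bigr)\,d\omega_z(\xi)\,d\mu(z).
\]
The weights $\chi_r$ and $(\chi_r\circ\psi)\Jac\psi$ are uniformly bounded and supported within distance $O(r)$ of $x$. They have the same integral, which is comparable to $r^d$. Divide by this integral and let $r\to0$. Since $D\psi$ is continuous, we get
\[
\int\tau(\xi)\,d\omega_x(\xi)=\int\tau(\xi\circ J^{-1})\,d\omega_x(\xi).
\]
Thus $\omega_x$ is invariant under $\mathcal J_x$. Its image in projective space contradicts Lemma \ref{lem:branches}(3).
\end{proof}

\section{Hausdorff measure version}\label{sec:hausdorff}
The same limit maps give a dichotomy that can distinguish between null sets. Let $h\colon[0,\infty)\to[0,\infty)$ be continuous and increasing with $h(0)=0$. Assume that $h(r)/r^d$ is non-increasing and tends to $\infty$ as $r\to0$. For example, one may take $h(r)=r^s$ with $0<s<d$. Let $\mathcal H^h$ be the corresponding Hausdorff measure on $G^n$.

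\begin{theorem}\label{thm:hausdorff}
Let $S\subset G^n$ be a Borel set such that $S$ or its complement is stable. Then either $\mathcal H^h(S\cap D_n)=0$, or $\mathcal H^h(S\cap O)=\infty$ for every nonempty open set $O\subset D_n$. In particular, this holds for $\SG_n(G)$, for $\LSG_n(G)$, and for their complements.
\end{theorem}

\begin{proof}
Use forward branches if $S$ is stable, and backward branches otherwise. In both cases, a branch maps the part of $S$ in its domain into $S$. Put $\nu=\mathcal H^h|_S$, and suppose that $\nu(O)<\infty$ for some nonempty open $O\subset D_n$. Since $h(r)/r^d\to\infty$, we have $\mu(S\cap O)=0$. So $\nu|_O$ is a finite measure singular to $\mu$, and there is $y\in O$ with $\nu(B(y,r))=o(r^d)$.

Let $x\in D_n$. By Lemma \ref{lem:branches}(1), there are branches $\varphi_k$ converging in $C^1$ near $x$ to a diffeomorphism sending $x$ to $y$. Hence there is $C\ge1$ with the following property: for every small $r$, some $\varphi_k$ is $C$-bi-Lipschitz on $B(x,r)$ and maps this ball into $B(y,Cr)$. As $h(Ct)\le C^dh(t)$, we obtain
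\[
\nu(B(x,r))\le C^d\,\nu(B(y,Cr))=o(r^d).
\]
So $\nu$ is locally finite on $D_n$ and has density zero with respect to $\mu$ at every point of $D_n$. Therefore $\nu(D_n)=0$.
\end{proof}

\begin{remark}
By Corollary \ref{cor:rate}, the spectral gap conjecture for $(G,n)$ is equivalent to the inequality $\inf_rm_r>0$, which we have not been able to prove. Our arguments compare the gaps of different tuples in one and the same representation, and give no lower bound for the median itself. We also do not know whether the alternative in Theorem \ref{thm:zeroone} is the same for all $n$. Finally, Lemma \ref{lem:expansion} is proved by compactness, so the constants in Theorem \ref{thm:main} are not effective.
\end{remark}

\end{document}
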